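\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Cov}{Cov}

\title{Gaussian tails for linear functionals on convex bodies via a second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letwin and Mikulincer proved that every centered convex body in $\R^n$ has at least $9n/10$ orthonormal directions in which the $L^p$ norms of the marginal are at most $C\sqrt p$ standard deviations for all $p\ge1$, and at least $c\sqrt p$ standard deviations for $1\le p\le n$. We give a short proof. We take the direction whose moments deviate least from Gaussian growth, and obtain both bounds from one second derivative test. The only deep result used is the slicing theorem.
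\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X$ be a uniform random point of a centered convex body $K\subset\R^n$, and write $\norm{\xi}_p=(\E\abs{\xi}^p)^{1/p}$ for a real random variable $\xi$. Every marginal $\xi=\inner{X}{\theta}$ satisfies $\norm{\xi}_p\le Cp\norm{\xi}_2$, and the axis of a cone shows that linear growth in $p$ can occur. V.~Milman asked whether there is always a direction in which the growth is at most of the Gaussian order $\sqrt p$. Letwin and Mikulincer \cite{LM26} answered this question with the following stronger statement, for which we give a new proof.

\begin{theorem}[Letwin--Mikulincer]\label{thm:main}
There are absolute constants $c,C,c',C'>0$ with the following property. If $X$ is uniformly distributed on a centered convex body $K\subset\R^n$ of volume one, then there is an orthonormal set $\Theta\subset S^{n-1}$ with $\abs{\Theta}\ge 9n/10$ such that each marginal $\xi=\inner{X}{\theta}$, $\theta\in\Theta$, satisfies
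\begin{equation}\label{eq:moments}
    \norm{\xi}_p\le C\sqrt p\,\norm{\xi}_2\quad (p\ge1),
    \qquad\qquad
    \norm{\xi}_p\ge c\sqrt p\,\norm{\xi}_2\quad (1\le p\le n).
\end{equation}
Consequently,
\begin{equation}\label{eq:tails}
\begin{aligned}
    \PP\bigl(\abs{\xi}\ge t\,\E\abs{\xi}\bigr)&\le 2\exp(-t^2/C'^2) &&\quad(t\ge1),\\
    \PP\bigl(\abs{\xi}\ge t\,\E\abs{\xi}\bigr)&\ge \exp(-C't^2) &&\quad(1\le t\le c'\sqrt n).
\end{aligned}
\end{equation}
\end{theorem}

Before \cite{LM26}, subgaussian directions were known for particular classes, such as unconditional bodies \cite{BN03} and zonoids \cite{Paouris03}. For general bodies, Klartag \cite{Klartag08} found a direction that is subgaussian up to logarithmic factors. Another proof appeared in \cite{GPP07}, and Giannopoulos, Paouris and Valettas \cite{GPV11} reduced the loss to $\sqrt{\log n}$. Directions with Gaussian lower tails were studied separately in \cite{Paouris12a,Klartag17}.

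The proof in \cite{LM26} is volumetric. For the upper bound it estimates negative moments of the support functions of the $L^p$ centroid bodies, using Paouris' formula \cite{Paouris12b} and Bizeul's small-ball estimate \cite{Bizeul25}. It converts these into Gaussian measure bounds, and combines the different values of $p$ by the Gaussian correlation inequality \cite{Royen14}. The lower bound needs a second argument, based on volume estimates for centroid bodies, the slicing theorem and the Blaschke--Santal\'o inequality. Giannopoulos, Pafis and Tziotziou \cite{GPT26} later derived the upper bound from a volume ratio estimate, whose proof uses the same Gaussian measure bounds and the correlation inequality.

Of these tools we keep only the slicing theorem \cite{KL25,Bizeul25}. Beyond it we need Pr\'ekopa's theorem, the classical comparison of moments of a log-concave variable, and elementary inequalities. The upper and lower bounds are proved together.

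The closest precedent for our method is the work of Brazitikos and Pandis \cite{BP26} on the mean gauge and mean width of isotropic bodies. They deduced from the slicing theorem that, outside a subspace of codimension $O(p)$, second moments are bounded below after weighting by $\abs{\inner{x}{\theta}}^{p-2}$ \cite[proof of Theorem~2.1]{BP26}, and variances are bounded above after an exponential tilt with log-Laplace transform $p$ \cite[Proposition~3.1]{BP26}. They used these facts to control Hessians on dyadic scales. Our Lemma~\ref{lem:scale} is a two-sided version of their estimates, which we prove from scratch. What we add is the extremal argument of Lemma~\ref{lem:minimax}. Moving orthogonally to gradients and to a few bad eigenvectors, as we do there, is a familiar device in discrepancy theory \cite{LRR17,PV23}. The restriction to dyadic $p$ follows \cite{GPV11,LM26}. The idea of paying $O(p)$ at scale $p$ and summing a geometric series, and the greedy choice of $\Theta$, come from \cite{LM26}.

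\subsection{Overview of the proof}
Let $Y$ be a symmetric log-concave random vector in $\R^d$ with identity covariance. Take orthonormal vectors $\theta,v$, and put $\xi=\inner{Y}{\theta}$ and $\eta=\inner{Y}{v}$. If we rotate $\theta$ towards $v$, then for even $p$ the second derivative of the $p$-th moment has the sign of
\[
    (p-1)\,\frac{\E\,\xi^{p-2}\eta^2}{\E\,\xi^{p-2}}-\frac{\E\,\xi^p}{\E\,\xi^{p-2}}.
\]
The second fraction is of order $\norm{\xi}_p^2$. By the slicing theorem, there is a subspace of codimension at most $2p$ such that, for $v$ in it, the first fraction is of order one and the first derivative vanishes. For such $v$ the rotation lowers $\norm{\xi}_p$ if it is much larger than $\sqrt p$, and raises it if it is much smaller.

The codimensions belonging to the dyadic $p\le d/4$ add up to less than $d-1$, so one $v\perp\theta$ serves all these scales at once. Hence a direction that minimizes the worst deviation from Gaussian growth has bounded deviation. Applying this in successive orthogonal complements produces $\Theta$.

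\subsection{Conventions}
The letters $c,C,c',C'$ stand for positive absolute constants, not necessarily the same at each occurrence. The absolute constants $\kappa,L,A,M\ge1$ are fixed once introduced. We write $P_F$ for the orthogonal projection onto a subspace $F$, and $s_+=\max\{s,0\}$.

\section{Preliminaries}\label{sec:2}

\subsection{Log-concave measures}
A random vector, or its law, is \emph{log-concave} if it has a log-concave density. It is \emph{isotropic} if it has mean zero and identity covariance. The uniform measure on a convex body is log-concave. By Pr\'ekopa's theorem, so are marginals and convolutions of log-concave measures. We refer to \cite{BGVV14} for background.

\subsection{Comparison of moments}
A standard consequence of Borell's lemma \cite[Theorem~2.4.6]{BGVV14} is that, for an absolute constant $\kappa\ge1$, every real log-concave random variable $\xi$ satisfies
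\begin{equation}\label{eq:borell}
    \norm{\xi}_p\le\norm{\xi}_q\le\kappa\,\frac qp\,\norm{\xi}_p,
    \qquad 1\le p\le q.
\end{equation}

\begin{lemma}\label{lem:ratio}
If $\xi$ is a real log-concave random variable and $p\ge4$ is even, then the ratio $r_p=\E\,\xi^p/\E\,\xi^{p-2}$ satisfies
\[
    \norm{\xi}_p^2\le r_p\le(2\kappa)^4\norm{\xi}_p^2.
\]
\end{lemma}

\begin{proof}
The lower bound follows from $\E\,\xi^{p-2}\le\norm{\xi}_p^{p-2}$. The Cauchy--Schwarz inequality gives $r_p\le r_{p+2}\le r_{p+4}\le\cdots$. Together with \eqref{eq:borell}, this yields
\[
    r_p^{p/2}\le r_{p+2}\,r_{p+4}\cdots r_{2p}=\frac{\E\,\xi^{2p}}{\E\,\xi^p}\le(2\kappa)^{2p}\norm{\xi}_p^p.\qedhere
\]
\end{proof}

\subsection{The slicing theorem}
We use the theorem of Klartag and Lehec in its usual form for densities.

\begin{theorem}[\cite{KL25}; see also \cite{Bizeul25}]\label{thm:slicing}
There is an absolute constant $L\ge1$ such that, for every $k\ge1$ and every log-concave probability density $h$ on $\R^k$,
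\[
    L^{-k}\le\norm{h}_\infty^2\det\Cov(h)\le L^k.
\]
\end{theorem}

The upper bound says that isotropic constants are bounded. For the classical passage from convex bodies to densities, see \cite{Ball88} and \cite[Section~2.5]{BGVV14}. The lower bound is elementary: the entropy of $h$ is at least $-\log\norm{h}_\infty$, and at most the entropy $\frac12\log((2\pi e)^k\det\Cov(h))$ of a Gaussian with the same covariance.

\subsection{Comparing two log-concave densities}

\begin{lemma}\label{lem:densities}
Let $f,g$ be log-concave probability densities on $\R^k$ such that $g=0$ wherever $f=0$, and suppose that $\chi=\int_{\{f>0\}}g^2/f$ is finite. Then
\[
    \frac{1}{4^k\chi}\le\frac{\norm{g}_\infty}{\norm{f}_\infty}\le2^k\chi.
\]
\end{lemma}

\begin{proof}
A log-concave probability density $h$ satisfies $h(x)h(y)\le h(\frac{x+y}{2})^2$. Integrate this inequality, and also its square root, in $x$, and take the supremum over $y$. The results are
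\[
    \norm{h}_\infty\le2^k\int h^2,
    \qquad\qquad
    \norm{h}_\infty^{1/2}\int\sqrt h\le2^k.
\]
The first, with $h=g$, gives $\norm{g}_\infty\le2^k\int g^2\le2^k\chi\norm{f}_\infty$. H\"older's inequality and the second, with $h=f$, give
\[
    1=\Bigl(\int_{\{f>0\}} g^{1/3}\,(g^2/f)^{1/3}\,f^{1/3}\Bigr)^3
    \le\norm{g}_\infty\,\chi\,\Bigl(\int\sqrt f\Bigr)^2
    \le4^k\chi\,\frac{\norm{g}_\infty}{\norm{f}_\infty}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:3}

In Sections~\ref{subsec:3.1} and~\ref{subsec:3.2}, $Y$ is an isotropic log-concave random vector in $\R^d$ with the same law as $-Y$. We denote this law by $\mu$.

\subsection{A single scale}\label{subsec:3.1}

\begin{lemma}\label{lem:scale}
Put $A=(4\kappa)^4L^2$. Let $\theta\in S^{d-1}$ and $\xi=\inner{Y}{\theta}$, and let $p$ be even with $4\le p\le d$. There is a subspace $H_p\subset\R^d$ of codimension at most $2p$ such that every unit vector $v\in H_p$ satisfies
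\begin{equation}\label{eq:scale}
    \E\bigl[\xi^{p-1}\inner{Y}{v}\bigr]=0
    \qquad\text{and}\qquad
    \frac1A\le\frac{\E\bigl[\xi^{p-2}\inner{Y}{v}^2\bigr]}{\E\,\xi^{p-2}}\le A.
\end{equation}
\end{lemma}

\begin{proof}
Define a probability measure $\nu$ by
\[
    d\nu=w\,d\mu,\qquad w(x)=\frac{\inner{x}{\theta}_+^{p-2}}{\E\,\xi_+^{p-2}}.
\]
It is log-concave, because $w$ is a log-concave function. By the symmetry of $Y$, the middle quantity in the second part of \eqref{eq:scale} equals $\int\inner{x}{v}^2\,d\nu(x)$. By symmetry and \eqref{eq:borell},
\[
    \int w^2\,d\mu=\frac{2\,\E\,\xi^{2(p-2)}}{(\E\,\xi^{p-2})^2}\le2\,(2\kappa)^{2(p-2)}\le(2\kappa)^{2p}.
\]

Let $F$ be any $p$-dimensional subspace, and let $f$ and $g$ be the densities of the marginals of $\mu$ and $\nu$ on $F$. Both are log-concave. The ratio $g/f$ is the conditional expectation of $w(Y)$ given $P_FY$, so $\int g^2/f\le\int w^2\,d\mu\le(2\kappa)^{2p}$. By Lemma~\ref{lem:densities},
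\[
    (4\kappa)^{-2p}\le\norm{g}_\infty/\norm{f}_\infty\le(4\kappa)^{2p}.
\]
Since $\Cov(f)$ is the identity, Theorem~\ref{thm:slicing} applied to $f$ and to $g$ gives
\begin{equation}\label{eq:det}
    A^{-p}\le\det\Cov(g)\le A^p.
\end{equation}

If $F$ is spanned by $p$ orthonormal eigenvectors of $\Cov(\nu)$, then $\det\Cov(g)$ is the product of their eigenvalues. Hence \eqref{eq:det} shows that at most $p-1$ eigenvalues of $\Cov(\nu)$ exceed $A$, and at most $p-1$ are smaller than $1/A$. Let $H_p$ consist of the vectors orthogonal to the corresponding eigenvectors, to the barycenter of $\nu$, and to the vector $\E[\xi^{p-1}Y]$. These are at most $2p$ linear conditions. A unit vector $v\in H_p$ satisfies the first part of \eqref{eq:scale} by definition, and
\[
    \int\inner{x}{v}^2\,d\nu(x)=\inner{\Cov(\nu)v}{v}\in[1/A,A].\qedhere
\]
\end{proof}

\subsection{All dyadic scales at once}\label{subsec:3.2}
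Let
\[
    \mc D=\{2^j: j\ge2,\ 2^j\le d/4\}.
\]

\begin{lemma}\label{lem:minimax}
Put $M=(2\kappa)^2\sqrt{2A}$. There is $\theta\in S^{d-1}$ such that
\[
    \frac{\sqrt p}{M}\le\norm{\inner{Y}{\theta}}_p\le M\sqrt p
    \qquad\text{for all }p\in\mc D.
\]
\end{lemma}

\begin{proof}
We may assume that $\mc D$ is not empty. Let $\theta$ minimize the continuous function
\[
    \Phi(u)=\max_{p\in\mc D}\ \abs*{\log\frac{\norm{\inner{Y}{u}}_p}{\sqrt p}},
    \qquad u\in S^{d-1}.
\]
Suppose, for a contradiction, that $\Phi(\theta)>\log M$.

The subspaces $H_p$ that Lemma~\ref{lem:scale} attaches to $\theta$ have total codimension at most
\[
    \sum_{p\in\mc D}2p=4\max\mc D-8\le d-8.
\]
So there is a unit vector $v\perp\theta$ lying in all of them. Put $\xi=\inner{Y}{\theta}$, $\eta=\inner{Y}{v}$ and $\theta_t=\theta\cos t+v\sin t\in S^{d-1}$. For $p\in\mc D$, consider the trigonometric polynomial
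\[
    m_p(t)=\norm{\inner{Y}{\theta_t}}_p^p=\E(\xi\cos t+\eta\sin t)^p.
\]
By \eqref{eq:scale}, $m_p'(0)=p\,\E\,\xi^{p-1}\eta=0$. Moreover,
\[
    m_p''(0)=p(p-1)\,\E\,\xi^{p-2}\eta^2-p\,\E\,\xi^p
    =p\,\bigl((p-1)Q_p-r_p\bigr)\,\E\,\xi^{p-2},
\]
where $Q_p=\E\,\xi^{p-2}\eta^2/\E\,\xi^{p-2}$ lies in $[1/A,A]$ and $r_p$ is the ratio from Lemma~\ref{lem:ratio}.

Let $p$ be an index at which the maximum defining $\Phi(\theta)$ is attained. There are two cases.
\begin{itemize}
\item If $\norm{\xi}_p>M\sqrt p$, then $r_p\ge\norm{\xi}_p^2>Ap>(p-1)Q_p$. Thus $m_p$ has a strict local maximum at $0$.
\item If $\norm{\xi}_p<\sqrt p/M$, then $r_p\le(2\kappa)^4\norm{\xi}_p^2<p/(2A)\le(p-1)Q_p$. Thus $m_p$ has a strict local minimum at $0$.
\end{itemize}
In both cases, the $p$-th term of $\Phi(\theta_t)$ is strictly less than $\Phi(\theta)$ for all small $t\ne0$. The terms that do not attain the maximum at $t=0$ stay below $\Phi(\theta)$ for small $t$, by continuity. Therefore $\Phi(\theta_t)<\Phi(\theta)$ for small $t\ne0$, contradicting the choice of $\theta$.
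\end{proof}

\subsection{From dyadic scales to all moments}
We now fill in the remaining exponents, and remove the assumptions of symmetry and isotropy.

\begin{proposition}\label{prop:one}
Let $Z$ be a log-concave random vector in $\R^d$ with mean zero. There is $\theta\in S^{d-1}$ such that
\[
    c\sqrt q\,\norm{\inner{Z}{\theta}}_2\le\norm{\inner{Z}{\theta}}_q\le C\sqrt q\,\norm{\inner{Z}{\theta}}_2
    \qquad\text{for all }1\le q\le10d.
\]
\end{proposition}

\begin{proof}
Let $Z'$ be an independent copy of $Z$, and let $\Sigma=\Cov(Z-Z')$. Then $Y=\Sigma^{-1/2}(Z-Z')$ is symmetric, isotropic and log-concave. Let $u$ be the unit vector that Lemma~\ref{lem:minimax} provides for $Y$. The bounds of that lemma also hold for $p=2$, since $\norm{\inner{Y}{u}}_2=1$.

The largest element of $\mc D\cup\{2\}$ exceeds $d/8$. Hence for each $q\in[1,10d]$ there is $p\in\mc D\cup\{2\}$ with $1/2\le q/p\le80$, and \eqref{eq:borell} gives
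\[
    c\sqrt q\le\norm{\inner{Y}{u}}_q\le C\sqrt q.
\]
Let $\theta$ be the unit vector in the direction of $\Sigma^{-1/2}u$, so that $\inner{Z-Z'}{\theta}$ is a positive multiple of $\inner{Y}{u}$. Jensen's inequality and the triangle inequality give
\[
    \norm{\inner{Z}{\theta}}_q\le\norm{\inner{Z-Z'}{\theta}}_q\le2\norm{\inner{Z}{\theta}}_q
    \qquad(q\ge1).
\]
So $\norm{\inner{Z}{\theta}}_q/\norm{\inner{Z}{\theta}}_2$ is within a factor of $2$ of $\norm{\inner{Y}{u}}_q$, which proves the claim.
\end{proof}

\subsection{Large exponents and the end of the proof}\label{subsec:3.4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that orthonormal vectors $\theta_1,\dots,\theta_j$ have been chosen, where $0\le j<9n/10$. Their orthogonal complement $F$ has dimension $d>n/10$. Apply Proposition~\ref{prop:one} in $F$ to the centered log-concave vector $P_FX$, and call the resulting unit vector $\theta_{j+1}\in F$. Since $\inner{P_FX}{\theta_{j+1}}=\inner{X}{\theta_{j+1}}$ and $n<10d$, this marginal satisfies both bounds of \eqref{eq:moments} for $1\le p\le n$. The process stops with an orthonormal set $\Theta$ of size $\lceil9n/10\rceil$.

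Fix $\theta\in\Theta$ and put $\xi=\inner{X}{\theta}$. For $p>n$ we use the well-known fact that $\norm{\xi}_n$ controls $R=\max_{x\in K}\abs{\inner{x}{\theta}}$. Let the maximum be attained at $x_0$. The set $\frac34x_0+\frac14K$ lies in $K$ and has volume $4^{-n}$, and on it $\abs{\inner{x}{\theta}}\ge\frac34R-\frac14R=R/2$. Hence $\norm{\xi}_n\ge R/8$, and for $p>n$,
\[
    \norm{\xi}_p\le R\le8\norm{\xi}_n\le8C\sqrt p\,\norm{\xi}_2.
\]
This proves \eqref{eq:moments}.

It remains to deduce \eqref{eq:tails}. Let $t\ge1$. By \eqref{eq:moments} and \eqref{eq:borell}, we have $\norm{\xi}_p\le C_1\sqrt p\,\E\abs{\xi}$ for all $p\ge1$, where $C_1=2\kappa C$. Take $p=(t/(eC_1))^2$. If $p\ge1$, Markov's inequality gives $\PP(\abs{\xi}\ge t\,\E\abs{\xi})\le e^{-p}$. If $p<1$, then $2e^{-p/2}>1$. In both cases the probability is at most $2e^{-p/2}$, which is the upper bound.

For the lower bound, let $c\le1$ be the constant in \eqref{eq:moments}, let $1\le t\le c\sqrt n/2$, and take $p=4t^2/c^2\in[1,n]$. Then $\frac12\norm{\xi}_p\ge t\norm{\xi}_2\ge t\,\E\abs{\xi}$. The Paley--Zygmund inequality for $\abs{\xi}^p$, followed by \eqref{eq:borell}, gives
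\[
    \PP\bigl(\abs{\xi}\ge t\,\E\abs{\xi}\bigr)
    \ge\PP\bigl(\abs{\xi}\ge\tfrac12\norm{\xi}_p\bigr)
    \ge(1-2^{-p})^2\,\frac{\norm{\xi}_p^{2p}}{\norm{\xi}_{2p}^{2p}}
    \ge(4\kappa)^{-2p}
    \ge\exp(-C't^2).\qedhere
\]
\end{proof}

\section{Remarks on orthonormal bases and on the method}\label{sec:4}

The selection in Section~\ref{subsec:3.4} can be continued to the end. For any centered log-concave random vector in $\R^n$, it produces an orthonormal basis $\theta_1,\dots,\theta_n$ in which the marginal along $\theta_j$ has two-sided Gaussian moment growth for $1\le p\le n-j+1$. For a convex body, \eqref{eq:borell} and the bound $R\le8\norm{\xi}_n$ then show that $\theta_j$ is subgaussian with constant $C\sqrt{n/(n-j+1)}$, which recovers \cite[Theorem~1.2]{GPT26}. Letwin and Mikulincer conjecture that an isotropic body has a full orthonormal basis satisfying \eqref{eq:moments}. Our argument does not prove this, because Lemma~\ref{lem:minimax} needs about $4p$ dimensions in order to reach the exponent $p$.

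The slicing theorem enters only through \eqref{eq:det}, but there it is needed for both the upper and the lower bound. Also, the extremal argument says nothing about the measure of the set of good directions, so it does not replace the volume estimates of \cite{LM26,GPT26}. It does show that every local minimum of $\Phi$ is a good direction, since the proof of Lemma~\ref{lem:minimax} uses only local minimality.

\end{document}
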